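\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\begin{document}

\begin{center}
\Large\textbf{The Exact Lipschitz Threshold for Uniqueness of Unpredictable Solutions in Quasilinear Systems with Relay Perturbations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent A quasilinear system with a hyperbolic matrix $A$ and a piecewise constant perturbation built from an unpredictable sequence is known to have a unique unpredictable solution when the nonlinearity has a small Lipschitz constant. We determine how small the constant must be. Below a number $\rho(A)$, there is a unique bounded solution, and it is unpredictable if and only if the sequence is. The nonlinearity may be unbounded and almost periodic in time. Above $\rho(A)$, for every switching step, we construct a bounded periodic nonlinearity with a continuum of unpredictable solutions. For short steps, uniqueness fails even with a smooth autonomous nonlinearity. The threshold is always at least twice the previous bound, and an example shows that it can exceed the bound given by the resolvent of $A$.

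\vspace{0.2cm}
\noindent\textbf{Keywords:} Unpredictable solution, Quasilinear system, Relay perturbation, Sharp Lipschitz condition, Stability radius

\vspace{0.2cm}
\noindent\textbf{Mathematics Subject Classification:} 34A36, 34C11, 34C28, 34D09, 34D20

\section{Introduction}

Akhmet and Fen \cite{AF16} showed that one Poisson stable trajectory forces sensitivity on its closure if its near returns are followed by separations of a fixed size. They called such trajectories unpredictable, and the resulting dynamics Poincar\'e chaos.

Unpredictable solutions of differential equations were introduced in \cite{AF17}. They were then obtained for equations with delay \cite{AF18}, with a hyperbolic linear part \cite{AFTZ}, and with impulses \cite{FFimp}. Later work treats combinations of unpredictable and periodic terms under a compatibility condition \cite{ATZ}, asymptotically unpredictable solutions \cite{FF24}, and bounded integrals \cite{AT26}. The quasilinear theorems in these papers rest on sufficient smallness conditions for a Lipschitz constant.

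We study the system
\begin{equation}\label{sys}
x'(t)=Ax(t)+f(t,x(t))+g(t),
\end{equation}
where $A\in\R^{p\times p}$ has no eigenvalue on the imaginary axis, and
\begin{equation}\label{relay}
g(t)=\sigma_k\ \text{ for } t\in[\theta_k,\theta_{k+1}),\qquad \theta_k=\theta_0+k\omega,\quad k\in\Z .
\end{equation}
Here $\omega>0$, and $\{\sigma_k\}$ is a bounded sequence in $\R^p$.

The closest earlier result is due to Fen and Tokmak Fen \cite{FF22}. Let $P^{-1}AP=\mathrm{diag}(A_+,A_-)$, where $\|e^{-A_+t}\|\le Ne^{-\gamma t}$ and $\|e^{A_-t}\|\le Ne^{-\gamma t}$ for $t\ge0$. They proved that \eqref{sys} has a unique unpredictable solution if $\{\sigma_k\}$ is unpredictable and $f$ is bounded, continuous, $\omega$-periodic in $t$, and Lipschitz in $x$ with constant
\begin{equation}\label{old}
L_f<\frac{\gamma}{2N\|P\|\,\|P^{-1}\|}.
\end{equation}

Our main contribution is to replace the right-hand side of \eqref{old} by the largest possible number. This number, $\rho(A)$, is defined in Section \ref{sec2}, and it does not depend on $\omega$. We prove the following.
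\begin{itemize}
\item[i.] If $L_f<\rho(A)$, then \eqref{sys} has exactly one unpredictable solution when $\{\sigma_k\}$ is unpredictable, and none otherwise. The function $f$ may be unbounded in $x$ and almost periodic in $t$, with frequencies unrelated to $\omega$.
\item[ii.] For every $A$, every $\omega$ and every $L>\rho(A)$, some system with $L_f\le L$ satisfies all the other hypotheses of \cite{FF22} and has a continuum of unpredictable solutions.
\item[iii.] If $\omega$ is small, uniqueness fails above $\rho(A)$ even for smooth $f$ independent of $t$.
\end{itemize}

Several ingredients have antecedents outside the theory of unpredictability. Passing recurrence from an equation to its unique bounded solution is a classical idea of Shcherbakov \cite{Sh}. The resolvent bound in Lemma \ref{bounds} is the familiar frequency condition; see \cite{HP}, and \cite{PK} for quantitative criteria for bounded solutions. When all eigenvalues of $A$ have negative real parts, $\rho(A)$ is the stability radius for real time-varying perturbations studied by Colonius and Kliemann \cite{CK90}.

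That radius concerns linear unforced equations, and so it does not by itself give (ii) or (iii). A linear perturbation that destroys hyperbolicity need not have period $\omega$, and it may put the forcing in resonance. We use one part of the relay perturbation to steer solutions through regions where $f$ has prescribed derivatives. A second part adds unpredictability without exciting the resonance.

Section \ref{sec2} introduces the threshold and constructs the bounded solution. Statement (i) is proved in Section \ref{sec3}, and statements (ii) and (iii) in Section \ref{sec4}. Section \ref{sec5} contains two examples, and Section \ref{sec6} concludes.

\section{Preliminaries}\label{sec2}

Vectors carry the Euclidean norm and matrices the induced norm. The singular values of a matrix $M$ are $s_1(M)\ge\dots\ge s_p(M)$. Solutions are locally absolutely continuous, and differential relations hold almost everywhere. ``Bounded'' means bounded on $\R$ unless stated otherwise. We write $r$ for the number of eigenvalues of $A$ with positive real part, so $0\le r\le p$.

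For $\ell\ge0$ consider the differential inequality
\begin{equation}\label{ineq}
\|y'(t)-Ay(t)\|\le\ell\,\|y(t)\|,
\end{equation}
whose solutions we call \emph{solutions of level $\ell$}. The threshold is
\[
\rho(A)=\inf\{\ell\ge0:\ \text{there is a nonzero bounded solution of level }\ell\}.
\]
By Gronwall's inequality a nonzero solution of \eqref{ineq} has no zeros. It therefore satisfies $y'=(A+B(t))y$, where
\begin{equation}\label{B}
B=\frac{(y'-Ay)\,y^T}{\|y\|^2},\qquad \|B(t)\|\le\ell .
\end{equation}
Multiplying a solution by $e^{-\alpha|t-t_0|}$, $\alpha>0$, raises its level by at most $\alpha$.

Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $A$, and put $d(A)=\min_{\xi\in\R}s_p(i\xi I-A)$. The frequency condition mentioned above is $L_f<d(A)$.

\begin{lemma}\label{bounds}
For every choice of $P,N,\gamma$ in \eqref{old},
\[
\frac{\gamma}{N\|P\|\,\|P^{-1}\|}\le d(A)\le\rho(A)\le\min\Big\{s_p(A),\ \min_j|\mathrm{Re}\,\lambda_j|\Big\}.
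\]
If $A$ is normal, then $\rho(A)=\min_j|\mathrm{Re}\,\lambda_j|$. If $p=2$ and the eigenvalues are real, then $\rho(A)=s_2(A)$.
\end{lemma}

\noindent\textbf{Proof.} Writing the resolvents as Laplace integrals gives $\|(i\xi I-A_\pm)^{-1}\|\le N/\gamma$, and the first inequality follows.

Let $y\ne0$ be a bounded solution of level $\ell$, and put $z=e^{-\alpha|t|}y$. Then $z$ and $z'$ are square integrable, and Plancherel's theorem gives
\[
d(A)\|z\|_{L^2}\le\|z'-Az\|_{L^2}\le(\ell+\alpha)\|z\|_{L^2}.
\]
Letting $\alpha\to0$ proves the second inequality.

For the third, a suitable nonzero constant is a solution of level $s_p(A)$. If $Av=\lambda_jv$ and $\mathrm{Re}\,v\ne0$, then $y=\mathrm{Re}(e^{it\,\mathrm{Im}\lambda_j}v)$ is nonzero and satisfies $y'-Ay=-(\mathrm{Re}\,\lambda_j)y$.

For normal $A$ we have $d(A)=\min_j|\mathrm{Re}\,\lambda_j|$. Finally, let $p=2$ with real eigenvalues, let $s=s_2(A)^2$, and put $H=(i\xi I-A)^*(i\xi I-A)-sI$. Since $s\le\lambda_j^2$,
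\[
\mathrm{tr}\,H=s_1(A)^2-s+2\xi^2\ge0,\qquad \det H=\xi^4+\xi^2(\lambda_1^2+\lambda_2^2-2s)\ge0 .
\]
Hence $H$ is positive semidefinite and $d(A)\ge s_2(A)$. $\square$

\medskip
Thus \eqref{old} never reaches beyond $\rho(A)/2$. The next estimate takes the place of the Gronwall--Coppel inequality of \cite{FF22}. It is proved by the standard method of limiting equations (compare \cite{Mu}).

\begin{lemma}\label{apriori}
For $0\le\ell<\rho(A)$ there are $K,\alpha>0$ with the following property. If $y$ and $h\ge0$ are bounded and $\|y'-Ay\|\le\ell\|y\|+h$, then
\[
\|y(t)\|\le K\sup_{s\in\R}e^{-\alpha|t-s|}h(s),\qquad t\in\R .
\]
\end{lemma}

\noindent\textbf{Proof.} Choose $\alpha>0$ with $\ell_1=\ell+\alpha<\rho(A)$. We claim that, for some $K$, the inequality $\|y'-Ay\|\le\ell_1\|y\|+h$ implies $\sup\|y\|\le K\sup h$ for bounded $y$.

Otherwise there are such pairs $y_n,h_n$ with $\sup\|y_n\|=1$ and $\sup h_n\to0$. After translations, $\|y_n(0)\|\ge1/2$. The $y_n$ have a common Lipschitz constant, so a subsequence converges locally uniformly to a bounded Lipschitz function $y\ne0$. For $a<b$,
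\[
\Big\|y(b)-y(a)-\int_a^bAy(s)\,ds\Big\|\le\ell_1\int_a^b\|y(s)\|\,ds .
\]
So $y$ is a solution of level $\ell_1<\rho(A)$, which is impossible.

The lemma follows by applying the claim to $s\mapsto e^{-\alpha|t-s|}y(s)$. $\square$

\medskip
Our hypotheses on $f:\R\times\R^p\to\R^p$ are these.
\begin{itemize}
\item[\textbf{(A1)}] $f$ is continuous and almost periodic in $t$, uniformly for $x$ in compact sets.
\item[\textbf{(A2)}] $\|f(t,x_1)-f(t,x_2)\|\le L_f\|x_1-x_2\|$ for all $t,x_1,x_2$.
\item[\textbf{(A3)}] $L_f<\rho(A)$.
\end{itemize}
We use two standard consequences of (A1) \cite{Fink}. First, $f$ is bounded and uniformly continuous on $\R\times\mathcal K$ for compact $\mathcal K$. Second, the closure $\mathcal H$ of the translates $f(\cdot+\tau,\cdot)$, under uniform convergence on such sets, is a compact metrizable abelian group. Its neutral element is $f$, and $\tau\mapsto f(\cdot+\tau,\cdot)$ is a continuous homomorphism.

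\begin{lemma}\label{bounded}
Under (A1)--(A3), system \eqref{sys} has exactly one bounded solution $\psi$, and $\psi$ is Lipschitz.
\end{lemma}

\noindent\textbf{Proof.} For $\tau\in[0,1]$ and bounded measurable $G$, consider $x'=Ax+\tau f(t,x)+G(t)$. By Lemma \ref{apriori} with $\ell=L_f$, bounded solutions for $G_1$ and $G_2$ differ by at most $K\sup\|G_1-G_2\|$. This gives uniqueness.

For $\tau=0$ a bounded solution exists for every $G$, because $A$ is hyperbolic. Suppose this holds for some $\tau$, and call the solution $S_\tau G$. If $|\tau'-\tau|KL_f<1$, then
\[
x\mapsto S_\tau\big(G+(\tau'-\tau)f(\cdot,x(\cdot))\big)
\]
is a contraction on the bounded continuous functions. Its fixed point is a bounded solution for $\tau'$. Finitely many steps lead to $\tau=1$. The equation shows that $\psi'$ is bounded. $\square$

\section{Existence of a Unique Unpredictable Solution}\label{sec3}

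We recall the two notions of unpredictability from \cite{AF18}.

\begin{definition}
A bounded sequence $\{\sigma_k\}_{k\in\Z}$ is unpredictable if, for some $\delta_0>0$ and positive integers $\zeta_n,\eta_n\to\infty$, we have $\sigma_{k+\zeta_n}\to\sigma_k$ for each $k$ and $\|\sigma_{\eta_n+\zeta_n}-\sigma_{\eta_n}\|\ge\delta_0$ for each $n$.
\end{definition}

\begin{definition}
A bounded, uniformly continuous $\psi:\R\to\R^p$ is unpredictable if, for some $\epsilon_0,\kappa>0$ and $\mu_n,\nu_n\to\infty$, we have $\psi(t+\mu_n)\to\psi(t)$ locally uniformly and $\|\psi(t+\mu_n)-\psi(t)\|\ge\epsilon_0$ whenever $|t-\nu_n|\le\kappa$.
\end{definition}

Let $\mathbb T$ be $\Z$ or $\R$, and let $\varphi:\mathbb T\to\R^p$. A sequence of nonnegative $\tau_m\in\mathbb T$ is \emph{returning} if $\varphi(t+\tau_m)\to\varphi(t)$ uniformly on bounded sets. The next lemma aligns such sequences with given frequencies. It uses a standard semigroup argument from topological dynamics.

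\begin{lemma}\label{sync}
Let $\chi$ be a homomorphism from $\mathbb T$ to a compact metrizable abelian group. Suppose that $\{\mu_n\}$ is returning and $\|\varphi(\nu_n+\mu_n)-\varphi(\nu_n)\|\ge\delta$ for all $n$. After passing to a subsequence, there is a returning sequence $\mu_n'\ge\mu_n$ such that
\[
\chi(\mu_n')\to0,\qquad \|\varphi(\nu_n+\mu_n')-\varphi(\nu_n)\|\ge\delta-1/n .
\]
\end{lemma}

\noindent\textbf{Proof.} Let $H$ be the set of limits of $\chi(\tau_m)$ along returning sequences. A diagonal argument shows that $H$ is closed. If $\{\tau_n\}$ and $\{\tau_m'\}$ are returning, then so is $\{\tau_n+\tau'_{m(n)}\}$ when $m(n)$ grows fast enough. Hence $H$ is a closed subsemigroup of a compact group, and so a subgroup.

Pass to a subsequence with $\chi(\mu_n)\to h$. Then $h\in H$, so there is a returning sequence with $\chi(\tau_m)\to-h$. Choose $m(n)\ge n$ such that
\[
\|\varphi(t+\tau_{m(n)})-\varphi(t)\|\le1/n\quad\text{for }|t|\le n+\mu_n+|\nu_n| .
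\]
Then $\mu_n'=\mu_n+\tau_{m(n)}$ has the required properties. $\square$

\begin{theorem}\label{main}
Assume (A1)--(A3). If $\{\sigma_k\}$ is unpredictable, then system \eqref{sys} has exactly one unpredictable solution, namely its bounded solution $\psi$. If $\{\sigma_k\}$ is not unpredictable, then there is no unpredictable solution. The solution $\psi$ is globally exponentially stable if $r=0$, and unstable if $r>0$.
\end{theorem}

\noindent\textbf{Proof.} By Lemma \ref{bounded}, only $\psi$ can be unpredictable. Let $\mathcal K$ be a compact set containing its range, and let $\Lambda=\|A\|+L_f$. Put $J_k=[\theta_k,\theta_{k+1}]$. For a sequence of integers $\zeta_n$, write
\[
u_n(t)=\psi(t+\omega\zeta_n)-\psi(t),\qquad \Delta^n_k=\sigma_{k+\zeta_n}-\sigma_k,\qquad
e_n=\sup_{\R\times\mathcal K}\|f(t+\omega\zeta_n,x)-f(t,x)\| .
\]
On $J_k$ we have $\|u_n'-Au_n-\Delta_k^n\|\le L_f\|u_n\|+e_n$. Integration over $J_k$ gives
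\begin{equation}\label{lower}
\omega\|\Delta_k^n\|\le(2+\omega\Lambda)\max_{J_k}\|u_n\|+\omega e_n ,
\end{equation}
while Lemma \ref{apriori} gives
\begin{equation}\label{upper}
\|u_n(t)\|\le Ke_n+K\sup_{k\in\Z}e^{-\alpha\,\mathrm{dist}(t,J_k)}\|\Delta_k^n\| .
\end{equation}

Suppose that $\{\sigma_k\}$ is unpredictable. Apply Lemma \ref{sync} to it with $\chi(\zeta)=f(\cdot+\omega\zeta,\cdot)\in\mathcal H$. We obtain $\zeta_n,\eta_n\to\infty$ such that $e_n\to0$, $\Delta^n_k\to0$ for each $k$, and $\|\Delta^n_{\eta_n}\|\ge\delta_0-1/n$. The $\Delta_k^n$ are uniformly bounded, so \eqref{upper} shows that $u_n\to0$ locally uniformly. By \eqref{lower} there are $\nu_n\in J_{\eta_n}$ with
\[
\liminf_{n\to\infty}\|u_n(\nu_n)\|\ge\frac{\omega\delta_0}{2+\omega\Lambda}.
\]
The $u_n$ have a common Lipschitz constant. After discarding finitely many $n$, we conclude that $\psi$ is unpredictable, with any constant $\epsilon_0<\omega\delta_0/(2+\omega\Lambda)$.

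Conversely, suppose that $\psi$ is unpredictable. Apply Lemma \ref{sync} to $\psi$ with
\[
\chi(\mu)=\big(\mu\bmod\omega,\ f(\cdot+\mu,\cdot)\big)\in(\R/\omega\Z)\times\mathcal H .
\]
The resulting shifts have the form $\omega\zeta_n+o(1)$ with integers $\zeta_n\to\infty$. By uniform continuity of $\psi$ and $f$, we have $e_n\to0$, $u_n\to0$ locally uniformly, and $\liminf\|u_n(\nu_n)\|\ge\epsilon_0$. Now \eqref{lower} gives $\Delta^n_k\to0$ for each $k$. By \eqref{upper}, for large $n$ there is $\eta_n\in\Z$ with
\[
e^{-\alpha\,\mathrm{dist}(\nu_n,J_{\eta_n})}\|\Delta^n_{\eta_n}\|\ge\frac{\epsilon_0}{2K}.
\]
Thus $\|\Delta^n_{\eta_n}\|\ge\epsilon_0/(2K)$, and the distances $\mathrm{dist}(\nu_n,J_{\eta_n})$ are bounded. It follows that $\eta_n\to\infty$, so $\{\sigma_k\}$ is unpredictable.

It remains to discuss stability. For any solution $x$, the difference $y=x-\psi$ has level $L_f$. Let $r=0$ and $t_0<t_1$. Keep $y$ on $[t_0,t_1]$, and replace it by $e^{A(t-t_1)}y(t_1)$ for $t\ge t_1$, by $(t-t_0+1)y(t_0)$ on $[t_0-1,t_0]$, and by zero before $t_0-1$. Lemma \ref{apriori} applies, with $h=(1+\|A\|)\|y(t_0)\|$ on $[t_0-1,t_0]$ and $h=0$ elsewhere. It yields
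\[
\|y(t_1)\|\le K(1+\|A\|)\,e^{-\alpha(t_1-t_0)}\|y(t_0)\| .
\]

Let $r>0$, and take $y(t_0)\ne0$ in the unstable subspace of $A$. If $y$ were bounded for $t\ge t_0$, continuing it backward by $e^{A(t-t_0)}y(t_0)$ would give a nonzero bounded solution of level $L_f$. This contradicts (A3). Since $y(t_0)$ can be arbitrarily small, $\psi$ is unstable. $\square$

\section{Non-Uniqueness Beyond the Threshold}\label{sec4}

Let $\M(\ell,T)$ be the set of matrices $\Phi(T)$, where $\Phi'=(A+B(t))\Phi$, $\Phi(0)=I$, and $B$ is measurable with $\|B(t)\|\le\ell$. Concatenation gives $\M(\ell,T_1)\M(\ell,T_2)\subseteq\M(\ell,T_1+T_2)$. We need two observations.

\begin{itemize}
\item[\textbf{(O1)}] Given $\ell_0<\ell_1$ and $T_0>0$, there is $\delta\in(0,1)$ such that $Q\M(\ell_0,T)\subseteq\M(\ell_1,T)$ whenever $T\ge T_0$ and $\|Q-I\|\le\delta$.

Indeed, let $S(t)=I+(t/T)(Q-I)$. The coefficient matrix of the equation for $S\Phi$ is $S'S^{-1}+S(A+B)S^{-1}$. It differs from $A+B$ by at most $\delta(T_0^{-1}+2\|A\|+2\ell_0)/(1-\delta)$.

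\item[\textbf{(O2)}] For fixed real matrices $M_1,M_2$, the polynomials $\det(I-Q_1M_1)$ and $\det(I-Q_1M_1Q_2M_2)$ are harmonic functions of the entries of $Q_1,Q_2$.

Indeed, varying one entry adds a multiple of a fixed matrix of rank at most one. Hence each polynomial is affine in every single entry.
\end{itemize}

The first lemma shows that periodic solutions suffice to detect $\rho(A)$. Related linear results include the approximation of Lyapunov spectra by Floquet exponents \cite{CK00} and Ma\~n\'e's work on periodic families of matrices \cite{Ma}. The use of exterior powers to detect a splitting is close to \cite{BG}. We give a direct proof, which also controls the period.

\begin{lemma}\label{closing}
Let $L>\rho(A)$ and $\omega>0$. There is a smooth solution of level $L$ that has no zeros and is periodic, with period an integer multiple of $\omega$.
\end{lemma}

\noindent\textbf{Proof.} Suppose that there is none. Fix $\rho(A)<\ell_0<\ell_1<L$, put $\M_j=\bigcup_{n\ge1}\M(\ell_j,n\omega)$ for $j=0,1$, and take $\delta$ from (O1) with $T_0=\omega$.

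\emph{Step 1. Location of eigenvalues.} No matrix in $\M_1$ has the eigenvalue $1$. Otherwise, extending $B$ periodically, we would get an $n\omega$-periodic solution $y$ of level $\ell_1$ with $\min\|y\|>0$. Its convolution with a sufficiently narrow mollifier would be a smooth solution of level $L$ without zeros.

Next, no $M\in\M_0$ has an eigenvalue on the unit circle. Otherwise there would be a real $x\ne0$ with $M^{n_j}x\to x$ along some sequence $n_j\to\infty$. For large $j$ we could choose $Q$ with $\|Q-I\|\le\delta$ and $QM^{n_j}x=x$. This is impossible, since $QM^{n_j}\in\M_1$.

Replacing $B$ by $\tau B$, $0\le\tau\le1$, joins $M$ to some $e^{n\omega A}$ inside $\M_0$. Therefore every $M\in\M_0$ has exactly $r$ eigenvalues outside the unit circle. Put
\[
m_k(M)=\|{\textstyle\bigwedge^k}M\|=s_1(M)\cdots s_k(M),\qquad m_0=1,\quad m_{-1}=m_{p+1}=0 .
\]
The product of any $r$ eigenvalues of $M$ is an eigenvalue of $\bigwedge^rM$. Since $|1-\mu|\le2\max\{1,|\mu|\}$, we obtain
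\begin{equation}\label{det}
|\det(I-M)|\le2^pm_r(M),\qquad M\in\M_0 .
\end{equation}

\emph{Step 2. A uniform product estimate.} Let $M_1,M_2\in\M_0$ and $D(Q_1,Q_2)=\det(I-Q_1M_1Q_2M_2)$. By (O1) and Step 1, $D$ has constant sign on the Euclidean ball $\mathcal B\subset\R^{2p^2}$ with center $(I,I)$ and radius $\delta$. By (O2) and the mean value property,
\[
\int_{\mathcal B}|D|=\mathrm{vol}(\mathcal B)\,|D(I,I)| .
\]
The left-hand side is a norm on the finite-dimensional space of polynomials of degree at most $2p$. Hence $|D(Q_1,Q_2)|\le C_0|D(I,I)|$ for all orthogonal $Q_1,Q_2$, where $C_0$ depends only on $p$ and $\delta$.

Take singular value decompositions $M_j=U_j\Sigma_jV_j^T$, and choose $Q_1=-V_2U_1^T$ and $Q_2=V_1U_2^T$. Then
\[
D(Q_1,Q_2)=\prod_{j=1}^p\big(1+s_j(M_1)s_j(M_2)\big)\ge m_r(M_1)m_r(M_2).
\]
The same argument applies to $\det(I-QM)$, which equals $\prod_j(1+s_j(M))$ for a suitable orthogonal $Q$. Together with \eqref{det}, this gives a constant $C$ such that
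\begin{equation}\label{prod}
m_r(M_1)m_r(M_2)\le C\,m_r(M_1M_2),\qquad m_k(M)\le C\,m_r(M)
\end{equation}
for all $M,M_1,M_2\in\M_0$ and all $k$.

\emph{Step 3. The contradiction.} Take a nonzero bounded solution of level less than $\ell_0$, and multiply it by $e^{-\alpha|t|}$ with small $\alpha>0$. This gives a solution $y$ of level $\ell_0$ that tends to zero as $t\to\pm\infty$. Normalize it so that $v=y(0)$ is a unit vector.

Let $M_2$ and $M_1$ be the transition matrices of $A+B(t)$, with $B$ as in \eqref{B}, over $[-n\omega,0]$ and $[0,n\omega]$ respectively. They belong to $\M_0$, and
\[
M_2\,y(-n\omega)=v,\qquad M_1v=y(n\omega).
\]
For a unit element $\xi\in\bigwedge^r\R^p$, write $w=(\bigwedge^rM_2)\xi=v\wedge a+b$, where $a\in\bigwedge^{r-1}v^\perp$ and $b\in\bigwedge^rv^\perp$. (Here $a=0$ if $r=0$, and $b=0$ if $r=p$.) Then $\|a\|\le\|w\|\le m_r(M_2)$, and
\[
\|b\|=\|v\wedge w\|=\big\|({\textstyle\bigwedge^{r+1}}M_2)(y(-n\omega)\wedge\xi)\big\|\le m_{r+1}(M_2)\,\|y(-n\omega)\| .
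\]
Apply $\bigwedge^rM_1$ to $w$ and take the supremum over $\xi$. With the second inequality in \eqref{prod}, we obtain
\begin{align*}
m_r(M_1M_2)&\le\|y(n\omega)\|\,m_{r-1}(M_1)m_r(M_2)+\|y(-n\omega)\|\,m_r(M_1)m_{r+1}(M_2)\\
&\le C\big(\|y(n\omega)\|+\|y(-n\omega)\|\big)\,m_r(M_1)m_r(M_2).
\end{align*}
For large $n$ this contradicts the first inequality in \eqref{prod}. $\square$

\medskip
The second lemma turns several periodic solutions into unpredictable solutions of one and the same system.

\begin{lemma}\label{pulse}
Let $f$ be $\omega$-periodic in $t$. Let $\{\sigma^0_k\}$ have period $q\ge2$, and let $c$ be a $q\omega$-periodic solution of \eqref{sys} for this sequence. Suppose that, for a continuous matrix function $B$,
\[
f(t,c(t)+x)=B(t)x\qquad\text{for }t\in[\theta_0,\theta_2],\ \|x\|\le1 .
\]
Then there are an unpredictable sequence $\{\sigma_k\}$ and a function $z$, with $\sup\|z\|\le1/2$, that have the following property. If $\tilde c$ is any $q\omega$-periodic solution for $\{\sigma_k^0\}$ with $\|\tilde c-c\|\le1/2$ on $[\theta_0,\theta_2]$, then $\tilde c+z$ is an unpredictable solution for $\{\sigma_k\}$.
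\end{lemma}

\noindent\textbf{Proof.} For $a_0,a_1\in\R^p$, solve
\[
w'=(A+B(t))w+a_j\ \text{ on }[\theta_j,\theta_{j+1}),\quad j=0,1,\qquad w(\theta_0)=0 .
\]
The linear map $(a_0,a_1)\mapsto w(\theta_2)$ from $\R^{2p}$ to $\R^p$ has a nonzero kernel. Choose a nonzero element of the kernel so small that $\|w\|\le1/2$. Then $w\not\equiv0$. Extend $w$ by zero outside $[\theta_0,\theta_2]$.

Take $\{b_m\}\in\{0,1\}^{\Z}$ such that $b_1b_2\ldots$ contains every finite binary word. Define
\[
z(t)=\sum_{m\in\Z}b_m\,w(t-mq\omega),\qquad \sigma_{mq+j}=\sigma^0_{mq+j}+b_ma_j\quad(j=0,1),
\]
and let $\sigma_k=\sigma_k^0$ for all other $k$. On $[\theta_{mq},\theta_{mq+2}]$, both $\tilde c$ and $\tilde c+z$ lie in the region where $f$ is affine. Outside these intervals $z=0$. Hence $x=\tilde c+z$ is a bounded Lipschitz solution for $\{\sigma_k\}$.

Every word occurs infinitely often in $b_1b_2\ldots$. So for each $n$ there is $\zeta_n>n$ with $b_{m+\zeta_n}=b_m$ for $|m|\le n$ and $b_{n+1+\zeta_n}\ne b_{n+1}$. The difference
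\[
x(t+q\omega\zeta_n)-x(t)=\sum_m(b_{m+\zeta_n}-b_m)\,w(t-mq\omega)
\]
vanishes on $[\theta_{-nq},\theta_{(n+1)q}]$. On the next interval of length $2\omega$ it is a translate of $\pm w$. Thus $x$ is unpredictable. In the same way, the shifts $q\zeta_n$ show that $\{\sigma_k\}$ is unpredictable. $\square$

\medskip
Fix a smooth map $\Pi:\R^p\to\R^p$ with Lipschitz constant $1$ such that $\Pi(x)=x$ for $\|x\|\le1$ and $\Pi(x)=0$ for $\|x\|\ge5$. To obtain one, convolve the $1$-Lipschitz map
\[
x\mapsto\min\big\{\|x\|,\max\{4-\|x\|,0\}\big\}\,x/\|x\|
\]
with an even mollifier supported in the unit ball.

\begin{theorem}\label{sharp}
Let $L>\rho(A)$, and let $\omega>0$ and $\theta_0$ be arbitrary. There are a bounded continuous function $f$, $\omega$-periodic in $t$ and with $L_f\le L$, and an unpredictable sequence $\{\sigma_k\}$, such that \eqref{sys} has a continuum of unpredictable solutions that are not asymptotically stable.
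\end{theorem}

\noindent\textbf{Proof.} If $p=1$, then $\rho(A)=|A|$. Take $f(x)=-A\Pi(x)$, $\sigma^0_k=0$, $q=2$ and $c=0$. Lemma \ref{pulse} applies to every constant $\tilde c\in[-1/2,1/2]$, and the resulting solutions differ by constants.

Let $p\ge2$. Take $y$ from Lemma \ref{closing}, with period $n_0\omega$, and define $B$ by \eqref{B}. Then $B$ is continuous, $n_0\omega$-periodic, and $\|B(t)\|\le L$. We first construct a periodic motion whose position identifies the current step.

Choose $v\in\mathbb C^p$ with linearly independent real and imaginary parts. Let $q\ge2$ be a multiple of $n_0$, and let $Z$ be the bounded solution of
\[
Z'=AZ+e^{2\pi ik/q}v,\qquad t\in[\theta_k,\theta_{k+1}),\quad k\in\Z .
\]
By uniqueness, $Z(t+\omega)=e^{2\pi i/q}Z(t)$. As $q\to\infty$, the forcing tends to $v$ boundedly and locally uniformly. The Green function of $A$ decays exponentially, so $Z\to-A^{-1}v$ uniformly on $[\theta_0,\theta_1]$. Fix $q$ so large that $\mathrm{Re}\,Z(t)$ and $\mathrm{Im}\,Z(t)$ are independent on this interval, and hence for all $t$.

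Put $c=\mathrm{Re}\,Z$ and $\sigma^0_k=\mathrm{Re}(e^{2\pi ik/q}v)$. For each $t$, the points
\[
c(t+j\omega)=\cos(2\pi j/q)\,\mathrm{Re}\,Z(t)-\sin(2\pi j/q)\,\mathrm{Im}\,Z(t),\qquad j=0,\dots,q-1,
\]
are distinct. By continuity and periodicity, their mutual distances have a positive lower bound. After multiplying $v$ by a large number, we may assume that these distances exceed $10$. Define
\[
f(t,x)=\sum_{j=0}^{q-1}B(t+j\omega)\,\Pi\big(x-c(t+j\omega)\big).
\]
This function is bounded and continuous. It is $\omega$-periodic in $t$, because $B$ and $c$ have period $q\omega$. For fixed $t$ the summands have disjoint supports, so $\|\partial f/\partial x\|\le L$. Moreover,
\[
f(t,c(t)+x)=B(t)x\qquad\text{for }t\in\R,\ \|x\|\le1 .
\]

Consequently $c+\tau y$ is a $q\omega$-periodic solution for $\{\sigma_k^0\}$ whenever $|\tau|\max\|y\|\le1/2$. By Lemma \ref{pulse}, all the functions $c+\tau y+z$ are unpredictable solutions for a single unpredictable sequence. Their differences $(\tau-\tau')y$ can be arbitrarily small and do not tend to zero. Hence none of them is asymptotically stable. $\square$

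\medskip
When the switching step is short, the perturbation can do all the work, and $f$ need not depend on time. The proof uses Krasnosel'skii's change of index principle \cite{Kr}.

\begin{theorem}\label{auto}
Let $L>\rho(A)$. For every sufficiently small $\omega>0$ there are a smooth, compactly supported $f=f(x)$ with $L_f\le L$ and an unpredictable sequence $\{\sigma_k\}$, such that \eqref{sys} has two unpredictable solutions whose difference is periodic and nonzero.
\end{theorem}

\noindent\textbf{Proof.} Fix $\ell\in(\rho(A),L)$. By Lemma \ref{closing}, for some $T>0$ there is $M\in\M(\ell,T)$ with the eigenvalue $1$. The harmonic polynomial $\det(I-QM)$ vanishes at $Q=I$ and equals $1$ at $Q=0$. By the mean value property, it takes both signs in every neighborhood of $I$. Thus (O1) provides $M^0,M^1\in\M(L,T)$ with
\begin{equation}\label{signs}
\det(I-M^0)\,\det(I-M^1)<0 .
\end{equation}
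Transition matrices depend continuously on $B\in L^1$. We may therefore replace the two perturbations by their averages over $J$ equal subintervals, with $J$ large, and keep \eqref{signs}. Denote the averages by $B_j^0$ and $B_j^1$, and put $B_j^\tau=(1-\tau)B_j^0+\tau B_j^1$ for $\tau\in[0,1]$. Then $\|B_j^\tau\|\le L$.

Choose points $x_1,\dots,x_J$ with mutual distances greater than $10$, and let $x_{J+1}=x_1$. The function
\[
f_\tau(x)=\sum_{j=1}^JB_j^\tau\,\Pi(x-x_j)
\]
is smooth, has compact support, and has Lipschitz constant at most $L$.

Put $\Lambda=\|A\|+L$ and $n=\lfloor T/(J\omega)\rfloor$. Take $\omega$ so small that $n\ge2$ and $\Lambda\omega e^{\Lambda\omega}<1$. Let $X(v)$ be the value at time $\omega$ of the solution of
\[
x'=Ax+f_\tau(x)+v/\omega,\qquad x(0)=x_j .
\]
By Gronwall's inequality, $X(v)-v$ has Lipschitz constant at most $\Lambda\omega e^{\Lambda\omega}<1$. Hence $X(v)=x_{j+1}$ has a unique solution $v_j(\tau)$, which depends continuously on $\tau$.

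Define a sequence $\{\sigma_k^0\}$ of period $q=J(n+1)$ as follows. Starting at $k=0$, for $j=1,\dots,J$ in turn, take $n$ terms equal to $-Ax_j$ and then one term equal to $v_j(\tau)/\omega$. The solution $c_\tau$ with $c_\tau(\theta_0)=x_1$ rests at each $x_j$ for $n$ steps and moves to $x_{j+1}$ in one step. It is therefore $q\omega$-periodic.

The period map $F_\tau:x(\theta_0)\mapsto x(\theta_q)$ is continuous in $(\tau,x)$, is smooth in $x$, and fixes $x_1$. Its derivative there is
\[
F_\tau'(x_1)=E_J\,e^{n\omega(A+B_J^\tau)}\cdots E_1\,e^{n\omega(A+B_1^\tau)},\qquad \|E_j-I\|\le e^{\Lambda\omega}-1,
\]
where $E_j$ is the contribution of the $j$th moving step. As $\omega\to0$, this derivative tends to $M^\tau$ for $\tau=0,1$. For small $\omega$, therefore, $\det(I-F_0'(x_1))$ and $\det(I-F_1'(x_1))$ have opposite signs.

Fix such an $\omega$. On a ball about $x_1$ of sufficiently small radius $\epsilon\le e^{-2\Lambda\omega}/2$, the maps $x-F_0(x)$ and $x-F_1(x)$ have different Brouwer degrees. By homotopy invariance, some $F_\tau$ has a fixed point on the boundary of this ball. It gives a $q\omega$-periodic solution $\tilde c\ne c_\tau$ with $\|\tilde c-c_\tau\|\le1/2$ on $[\theta_0,\theta_2]$. On that interval $c_\tau=x_1$, so Lemma \ref{pulse} applies with $B=B_1^\tau$. The required solutions are $c_\tau+z$ and $\tilde c+z$. $\square$

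\medskip
Theorems \ref{main} and \ref{sharp} together identify the threshold.

\begin{corollary}
Fix $A$ and $\omega$. Consider the numbers $L$ for which \eqref{sys} has a unique unpredictable solution whenever $\{\sigma_k\}$ is unpredictable and $f$ is bounded, continuous, $\omega$-periodic in $t$ and $L$-Lipschitz in $x$. The supremum of these numbers is $\rho(A)$.
\end{corollary}

\begin{remark}\label{border}\rm
Suppose that the upper bound of Lemma \ref{bounds} is attained, as it is for normal matrices and for planar matrices with real eigenvalues. Then uniqueness fails at $L=\rho(A)$ as well. Indeed, the last test functions in the proof of that lemma give a constant matrix $B$ with $\|B\|=\rho(A)$ and a nonzero periodic solution $y$ of $y'=(A+B)y$. Scale $y$ so that $\|y\|\le1/2$. Take $f=B\Pi(x)$, and apply Lemma \ref{pulse} with $c=0$ and $\sigma_k^0=0$. Then $z$ and $z+y$ are both solutions, and $z$ is unpredictable. So is $z+y$, by Lemma \ref{sync} with $\chi$ the reduction modulo a period of $y$.
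\end{remark}

\section{Examples}\label{sec5}

In both examples $\omega>0$ is arbitrary and $\sigma_k=(b_k,0)^T$, where $\{b_k\}$ is the unpredictable binary sequence from the proof of Lemma \ref{pulse}. We use the function
\[
F(t,x)=\Big(\sqrt{1+x_2^2}\,\cos t,\ |x_1|\sin(\sqrt2\,t)\Big)^T .
\]
It satisfies (A1) and has Lipschitz constant $1$, but it is neither bounded in $x$ nor periodic in $t$.

\subsection{Example 1}

The first example of \cite{FF22} has the matrix
\[
A=\begin{pmatrix}4&1\\1&-2\end{pmatrix}.
\]
It is symmetric with eigenvalues $1\pm\sqrt{10}$, so $\rho(A)=\sqrt{10}-1$. Condition \eqref{old} covers only $L_f<(\sqrt{10}-1)/2$. By Theorem \ref{main}, the system with $f=2F$ has a unique unpredictable solution, and this solution is unstable. By Remark \ref{border}, uniqueness for all nonlinearities with Lipschitz constant $L$ holds precisely when $L<\sqrt{10}-1$.

\subsection{Example 2}

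This example lies beyond the frequency condition. Let
\[
A=\begin{pmatrix}-1&-10\\1000&-1\end{pmatrix}.
\]
The lower left entry of $(100iI-A)^{-1}$ is $1000/(1+200i)$. Hence $d(A)<0.201$, and \eqref{old} requires $L_f<0.101$ for every choice of its constants. We show that $\rho(A)\ge1/4$.

Let $y\ne0$ be a solution of level $1/4$, and put $u=y'-Ay$. Write $(10y_1,y_2)=R(\cos\phi,\sin\phi)$. Then
\[
\frac{R'}{R}=-1+\frac{10u_1\cos\phi+u_2\sin\phi}{R},\qquad
\phi'=100+\frac{u_2\cos\phi-10u_1\sin\phi}{R}.
\]
Since $\|u\|\le\frac14R\,(0.01\cos^2\phi+\sin^2\phi)^{1/2}$, we get $97.5\le\phi'\le102.5$ and
\[
(\ln R)'\le-1+\tfrac14\big(1+98.01\sin^2\phi\cos^2\phi\big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the mean of the square root over $\phi$ is at most $(1+98.01/8)^{1/2}<3.65$. During each revolution, $\ln R$ therefore changes by at most
\[
2\pi\Big(-\frac1{102.5}+\frac{3.65}{4\cdot97.5}\Big)<0 .
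\]
Thus $y$ is unbounded as $t\to-\infty$, which proves that $\rho(A)\ge1/4$.

By Theorem \ref{main}, the system with $f=0.24F$ has a unique unpredictable solution, and it is globally exponentially stable, although $L_f>d(A)$.

\section{Conclusion}\label{sec6}

The largest Lipschitz bound that guarantees a unique unpredictable solution of \eqref{sys} is $\rho(A)$. Below it, the bounded solution is unpredictable exactly when the driving sequence is, and the spectrum of $A$ decides its stability. Above it, a relay perturbation can produce a continuum of unpredictable solutions. The bound is the same for every switching step and for periodic or almost periodic nonlinearities. It cannot be raised for autonomous nonlinearities if it is to hold for all steps.

Two questions remain open. The borderline case $L_f=\rho(A)$ is settled here only for the matrices in Remark \ref{border}. We also have not determined the threshold for autonomous nonlinearities at a fixed switching step.

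\end{document}
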